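# Hub spectral dimension of random scale-free networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random walker that starts from a hub returns to it with a probability governed by a hub spectral dimension $d_s^{\rm(hub)}$, which is smaller than the spectral dimension $d_s$. The relation $d_s^{\rm(hub)}=d_s(\gamma-2)/(\gamma-1)$, with $\gamma$ the degree exponent, has been derived on hierarchical networks and is believed to be general. We solve the problem rigorously for random scale-free trees and for uncorrelated scale-free graphs at the percolation threshold. The relation is true for $2<\gamma\le3$ and false for every $\gamma>3$, where $d_s^{\rm(hub)}=2/3$. The return probability and the first-passage-time distribution of the hub are self-averaging, and their amplitudes are fixed by one nonlinear differential equation. For trees we also obtain the crossover from $d_s^{\rm(hub)}$ to $d_s$ and all moments of the first-passage time.

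## I. Introduction

Diffusion on a network is commonly characterized by the return-to-origin (RTO) probability and by the global first-passage time (GFPT), the time needed to reach a target from a random starting node. At a typical node the RTO probability decays as $t^{-d_s/2}$. Hwang, Lee and Kahng argued heuristically [1] that at a node of large degree $k$ it decays as $t^{-d_s^{\rm(hub)}/2}$ up to a time of order $k^{2(\gamma-1)/d_s}$, with

$$d_s^{\rm(hub)}=d_s\,\frac{\gamma-2}{\gamma-1}.\tag{1}$$

In Ref. [2] they derived Eq. (1) by decimation on the $(u,v)$ flowers, together with the asymptotics and the first two moments of the GFPT. They left the RTO amplitude undetermined, and stated that the relation and the GFPT asymptotics extend to general networks.

Later exact work on this question has also concerned hierarchical constructions. It includes further first-passage quantities on the flowers [3] and heat-kernel estimates for the diamond lattice and for general edge-substitution graphs [4]. For random scale-free graphs at criticality, Yakubo, Shimojo and Yamamoto [5] recovered Eq. (1) by a scaling argument. They predicted $d_s^{\rm(hub)}=4(\gamma-2)/[3(\gamma-1)]$ for $\gamma\ge3$ and tested it numerically at $\gamma=3$.

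Here we prove that, for these graphs and for random scale-free trees,

$$d_s^{\rm(hub)}=\begin{cases}2(\gamma-2)/(2\gamma-3),&2<\gamma\le3,\\ 2/3,&\gamma\ge3.\end{cases}\tag{2}$$

This establishes Eq. (1) for $\gamma\le3$ and refutes it, along with the prediction of Ref. [5], for $\gamma>3$. We obtain asymptotic equalities, amplitudes included, that hold in a single large sample.

The ordinary spectral dimension of these trees is known: it is $2(\gamma-1)/(2\gamma-3)$ for $\gamma\le3$ and $4/3$ for $\gamma\ge3$ [6–8]. Our branch recursion is essentially that of Destri and Donetti [7], who studied it through its moments. Reducing such a recursion to a differential equation for a Laplace transform is an idea from the theory of random resistor networks [9]; we supply error bounds that turn the reduction into a proof. The scaling of the time spent in a critical branch was studied by other methods in Ref. [10].

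Section II defines the method and the networks. Section III treats the RTO probability, Sec. IV treats the GFPT, and Sec. V discusses the results. Technical estimates are proved in three appendices.

## II. Model and methods

We write $\simeq$ when the ratio of the two sides tends to one. Averages over networks are denoted by $\mathbb E$ and averages over walks by $\langle\cdot\rangle$. The constant $C$ may change from line to line.

### A. Admittance approach

Let $m$ be a node of degree $k$ in a cluster with $L$ links. Let $R(t)$ be its RTO probability and $Q(t)$ the probability of no return during steps $1,\dots,t$. The GFPT distribution $F(t)$ is the law of the first time $t\ge1$ at which a walker started from the stationary distribution is at $m$.

For $0<z<1$ put $\lambda=1/z-1$ and define the admittance

$$Y=\min_{\phi_m=1}\ \sum_{\text{links }ij}\big[(\phi_i-\phi_j)^2+\lambda(\phi_i^2+\phi_j^2)\big].\tag{3}$$

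The quadratic form has matrix $z^{-1}(k_i\delta_{ij}-zA_{ij})$, where $A_{ij}$ is the adjacency matrix, and $1/Y$ is the $mm$ entry of its inverse. Together with renewal at $m$ and time reversal, this gives

$$r(z)\equiv\sum_tR(t)z^t=\frac{k}{zY},\qquad \sum_tQ(t)z^t=\frac{Y}{k\lambda},\qquad F(t)=\frac{k}{2L}\,Q(t-1).\tag{4}$$

We invert generating functions by the following *Tauberian step*. Let $a_t(j)\ge0$ be nonincreasing in $j$, and suppose that for all $\omega>0$

$$t^{-1}\sum_ja_t(j)e^{-\omega j/t}\to\int_0^\infty e^{-\omega\tau}J(\tau)\,d\tau,$$

with $J$ continuous on $(0,\infty)$. Then $a_t(j)\to J(1)$ whenever $j\simeq t$. This follows from the continuity theorem for Laplace transforms [11] and monotonicity. It also holds for convergence in probability, by passing to subsequences that converge almost surely for all rational $\omega$.

The step applies to $Q$. With an extra factor 2 it applies to $R$ at even times, since $R(2j)$ is nonincreasing and convex in $j$ by the spectral theorem.

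### B. Random trees and critical random graphs

Fix a distribution $(p_j)_{j\ge0}$ with mean one and $p_j\simeq cj^{-\gamma}$, where $\gamma>2$.

*Random trees* [6]. A tree on $N$ labeled nodes has probability proportional to $\prod_i(k_i-1)!\,p_{k_i-1}$. The numbers $k_i-1$ are then independent samples from $p$, conditioned to sum to $N-2$. Given that a node has degree $k$, its branches are $k$ independent Galton–Watson trees with offspring law $p$, conditioned to have $N-1$ nodes in total. We set $k_*=N^{1/(\gamma-1)}$.

*Critical random graphs.* The $N$ degrees are drawn independently from $P(d)=\bar d\,p_{d-1}/d$, $d\ge1$, where $\bar d$ is the mean degree. Half-links are paired uniformly, one being discarded if their number is odd. Since $\sum d^2P(d)=2\bar d$, the graph is at the percolation threshold. We set $k_*=N^{1/\gamma}$.

As in Ref. [5], the whole graph has degree exponent $\gamma+1$, and $\gamma$ refers to its large clusters. A cluster that is a tree on a given node set has weight proportional to $\prod_ik_i!P(k_i)$, so it belongs to the first ensemble. In both ensembles, $k_*$ is the order of the largest degree.

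Define

$$\Psi(u)=\sum_jp_j(1-u)^j-1+u,\qquad \alpha=\min(\gamma-1,2),\qquad \beta=\frac{\alpha-1}{2\alpha-1}.\tag{5}$$

As $u\to0$, $\Psi(u)\simeq Au^\alpha$. Here $A=c\,\Gamma(1-\gamma)$ for $\gamma<3$, and $A=\sigma^2/2$ for $\gamma>3$, with $\sigma^2$ the variance of $p$. For $\gamma=3$, $\Psi(u)\simeq\frac c2u^2\ln(1/u)$. In every case $\Psi$ is convex and regularly varying with index $\alpha$, and $\Psi'(u)\simeq\alpha\Psi(u)/u$.

The scales associated with time $t$ and degree $k$ are defined by

$$\frac{\Psi(\epsilon_t)^2}{\epsilon_t}=\frac2t,\qquad \eta_t=\frac{\Psi(\epsilon_t)}{\epsilon_t},\qquad t_c(k)=\frac{2}{k\,\Psi(1/k)^2}.\tag{6}$$

Thus $t/t_c(k)\to0$ is equivalent to $k\epsilon_t\to\infty$. For $\gamma\ne3$,

$$\eta_t\simeq A^{1-2\beta}(2/t)^\beta,\qquad t_c(k)\simeq2A^{-2}k^{2\alpha-1},\tag{7}$$

while $\eta_t\simeq[c\ln t/(3t)]^{1/3}$ for $\gamma=3$.

## III. RTO probability of the hub

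### A. Decimation of a random branch

Attach an unconditioned Galton–Watson tree with $n$ nodes to the hub by one link, and let $Z$ be its contribution to $Y$. Eliminating its top node from Eq. (3) gives

$$Z=\lambda+W,\qquad W=\frac S{1+S},\qquad S=\lambda+\sum_{i=1}^\xi Z_i,\qquad n=1+\sum_{i=1}^\xi n_i.\tag{8}$$

Here $\xi$ has law $p$, and the $(Z_i,n_i)$ are independent copies of $(Z,n)$.

Since $Z$ is bounded and $\mathbb E\xi=1$, averaging Eq. (8) gives $\mathbb E(S-W)=2\lambda$. Also $S-W=W^2/(1-W)$. Hence

$$\mathbb EW^2\le2\lambda.\tag{9}$$

This bound is the key estimate, and it holds even when $p$ has infinite variance.

Let $\epsilon\to0$, $\eta=\Psi(\epsilon)/\epsilon$ and $2\lambda/(\epsilon\eta^2)\to\omega>0$. Appendix A uses Eq. (9) to prove that, for $x,\nu\ge0$,

$$\epsilon^{-1}\big[1-\mathbb E\,e^{-xZ/\eta-\nu\epsilon\eta n}\big]\to\psi(x;\omega,\nu),\tag{10}$$

where $\psi$ is the unique nonnegative solution of

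$$x\psi''=\psi^\alpha-\omega x-\nu,\qquad \psi(0)=\nu^{1/\alpha},\qquad \psi(x)=o(x)\ \text{ as }x\to\infty.\tag{11}$$

The slope at $x=0$ also converges. We denote its limit by $s(\omega,\nu)$, and abbreviate $\psi(x)=\psi(x;1,0)$ and $s=s(1,0)$. The number $s$ depends only on $\alpha$, and satisfies $(1-1/\alpha)^\beta\le s\le3/2$.

By uniqueness, $\psi(x;\omega,0)=\omega^{1-2\beta}\psi(\omega^\beta x)$. Therefore

$$\mathbb EZ\simeq s\,\omega^{1-\beta}\epsilon\eta,\qquad \operatorname{Var}Z\le2\lambda\simeq\omega\epsilon\eta^2.\tag{12}$$

### B. The hub regime

Take $z=e^{-\omega/t}$ and $\epsilon=\epsilon_t$. By Eq. (12), the admittance of $k$ independent branches has relative variance $O(1/(k\epsilon_t))$. For $1\ll t\ll t_c(k)$ it follows that

$$Y\simeq k\,s\,\omega^{1-\beta}\epsilon_t\eta_t\quad\text{in probability}.\tag{13}$$

In the actual networks the branches are dependent and may contain loops. Appendix B proves that Eq. (13) nevertheless holds whenever $k=O(k_*)$, and that odd times contribute a vanishing fraction of $r(z)$.

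Since $\epsilon_t\eta_t^2=2/t$, Eq. (4) gives $r(e^{-\omega/t})\simeq t\eta_t\,\omega^{\beta-1}/(2s)$. The Tauberian step now yields the main result.

**Theorem 1.** *In either ensemble, condition a given node to have degree $k=O(k_*)$. Let $N\to\infty$, and let $t\to\infty$ through even values with $t/t_c(k)\to0$. Then, in probability,*

$$R(t)\simeq\frac{\eta_t}{s\,\Gamma(1-\beta)}.\tag{14}$$

*The same holds for the node of largest degree when $1\ll t\ll t_c(k_*)$.*

The last sentence is also proved in Appendix B. By Eq. (7), $d_s^{\rm(hub)}=2\beta$, which is Eq. (2). At $\gamma=4$, for example, Eq. (1) gives $8/9$, whereas the true value is $2/3$.

Reference [5] considers the largest hub within the largest cluster, which for $\gamma>3$ need not be the largest hub of the graph. For $\gamma>3$ that cluster has size of order $N^{2/3}$ and is a tree with probability bounded away from zero [12]. On this event the tree case of Theorem 1 applies to it, so the prediction fails in that setting as well.

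### C. Crossover to the spectral dimension

For trees, let $\bar R_k(t)$ be the limit as $N\to\infty$ of $\mathbb ER(t)$ at a node of degree $k$. In this limit $k-1$ branches are unconditioned, and one is the infinite size-biased tree (Appendix B). The latter has a spine whose nodes have offspring law $jp_j$, with unconditioned side branches [10].

Let $Z^*$ be the admittance of the infinite branch, and take $\epsilon=\epsilon_{1/\lambda}$. Appendix A proves that

$$\mathbb Ee^{-xZ^*/\eta}\to\chi(x),\qquad \mathbb EZ^*\simeq s^*\eta,$$

where $\chi$ is the unique bounded solution of

$$x\chi''=\alpha\psi^{\alpha-1}\chi,\qquad\chi(0)=1,\tag{15}$$

and $s^*=-\chi'(0)\in(0,\infty)$. It also proves that $\eta/Z^*$ is uniformly integrable. Hence, when $k\epsilon\to\kappa\in[0,\infty)$,

$$\mathbb E\,\frac\eta Y\to I(\kappa)\equiv\int_0^\infty e^{-\kappa\psi(x)}\chi(x)\,dx<\infty.\tag{16}$$

The value $I(0)$ can be expressed through $s$. By Eq. (11), the function $\zeta=(1-2\beta)\psi+\beta x\psi'$ satisfies $x\zeta''=\alpha\psi^{\alpha-1}\zeta-x$. Thus $(\chi\zeta'-\chi'\zeta)'=-\chi$. At infinity $\zeta$ and $\zeta'$ are $O(x)$, while $x\chi$ and $x\chi'$ vanish because $\chi$ is decreasing, convex and integrable. Integration gives

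$$I(0)=\zeta'(0)=(1-\beta)s.\tag{17}$$

Now let $k\epsilon_t\to\kappa$. By Eqs. (4) and (16) and regular variation,

$$\frac{\eta_t}k\sum_j\bar R_k(j)e^{-\omega j/t}\to\omega^{-\beta}I(\kappa\omega^{1-2\beta})\equiv\int_0^\infty e^{-\omega\tau}J_\kappa(\tau)\,d\tau.\tag{18}$$

The limiting measure has no atom at zero, since its transform vanishes as $\omega\to\infty$. It has a convex, hence continuous, density $J_\kappa$ because $\bar R_k(2j)$ is convex in $j$.

The node-averaged RTO probability is $\bar R=\sum_kp_{k-1}\bar R_k$. Its asymptotics follows by dominated convergence, using $Y\ge Z^*$ and $\sum_kkp_{k-1}=2$. The Tauberian step gives the following.

**Theorem 2.** *For random trees, let $t\to\infty$ through even values with $k\epsilon_t\to\kappa\in[0,\infty)$. Then*

$$\frac{t\eta_t}{2k}\,\bar R_k(t)\to J_\kappa(1),\qquad \bar R(t)\simeq\frac{4(1-\beta)s}{\Gamma(\beta)\,t\eta_t}.\tag{19}$$

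For large $\kappa$ we have $I(\kappa)\simeq1/(s\kappa)$, which matches Eq. (14). At $\kappa=0$ we find $\bar R_k\propto k/(t\eta_t)$, which gives the known value $d_s=2(1-\beta)$. The crossover therefore occurs at $t_c(k)$. For $\gamma>3$ this is of order $k^3$, whereas Ref. [1] predicts $k^{3(\gamma-1)/2}$.

Both $s$ and $\eta_t$ cancel between Eqs. (14) and (19). For all $\gamma>2$, in the hub regime,

$$d_s^{\rm(hub)}+d_s=2,\qquad R(t)\,\bar R(t)\simeq\frac{4(1-\beta)\sin\pi\beta}{\pi t}.\tag{20}$$

## IV. GFPT distribution of the hub and its moments

### A. Asymptotic behavior

Equations (4) and (13) give $\sum_jQ(j)e^{-\omega j/t}\simeq2s\,\omega^{-\beta}/\eta_t$. Hence, in both ensembles and under the hypotheses of Theorem 1, for $t$ of either parity,

$$F(t)\simeq\frac kL\,\frac{s}{\Gamma(\beta)\,t\eta_t}\quad\text{in probability}.\tag{21}$$

For $\gamma>3$ this decays as $t^{-2/3}$, whatever the value of $\gamma$.

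On a tree, $kQ(t)$ is a sum over branches of nonincreasing sequences with generating functions $Z_i/\lambda$. We may therefore apply the Tauberian step to $\mathbb EZ$ and $\mathbb EZ^*$ separately. As $t\to\infty$, uniformly in $k$,

$$\lim_{N\to\infty}N\,\mathbb EF(t)\simeq\frac{(k-1)s}{\Gamma(\beta)\,t\eta_t}+\frac{s^*\eta_t}{2\Gamma(1-\beta)}.\tag{22}$$

Thus the mean GFPT crossover is a sum of two terms, with exponents $d_s^{\rm(hub)}/2-1$ and $d_s/2-1$.

### B. Moments

The moments are determined by the finite-size cutoff, which we now compute for trees. Define $b_N$ and $t_N$ by

$$N\Psi(1/b_N)=1,\qquad t_N=t_c(b_N)=2N^2/b_N.$$

For $\gamma\neq3$, $t_N$ is of order $N^{2/d_s}$. Suppose first that $k/b_N\to y>0$, as for the largest hubs when $\gamma<3$. Take $\epsilon=1/b_N$, $\eta=b_N/N$ and $z=e^{-\omega/t_N}$.

Let $T_k$ be the total size of $k$ independent branches. By Eq. (10), $T_k/N$ converges to the stable law with Laplace transform $e^{-y\nu^{1/\alpha}}$. Its density $q_y$ is bounded, continuous and positive on $(0,\infty)$. The local limit theorem [11] gives $N\,\mathbb P(T_k=j)-q_y(j/N)\to0$ uniformly in $j$.

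Let $Y'$ and $T'$ be the admittance and size of the first $k'=\lfloor k/2\rfloor$ branches. By Eq. (10), $(Y'/\eta,T'/N)$ converges to a pair $(\mathcal Y,\mathcal T)$ with Laplace transform $e^{-y\psi(x;\omega,\nu)/2}$. By Eq. (12), $Y'/\eta$ has bounded second moment.

Condition on $T_k=L$, where $L/N\to a>0$; our tree corresponds to $a=1$. Exchangeability of the branches gives

$$\mathbb E\Big[\frac Y\eta\,\Big|\,T_k=L\Big]=\frac k{k'}\,\mathbb E\Big[\frac{Y'}\eta\,\Big|\,T_k=L\Big]\to\frac{2\,\mathbb E[\mathcal Y\,q_{y/2}(a-\mathcal T)]}{q_y(a)}.$$

By Eq. (4), $\langle e^{-\omega t/t_N}\rangle\simeq Y/(a\omega\eta)$. Appendix C shows that all moments $\mathbb E\langle(t/t_N)^j\rangle$ are bounded. Hence the ensemble-averaged law of $t/t_N$ converges, with all its moments, to that of a variable $\tau_a$. These moments are continuous in $a$, since convergence holds along every sequence $L/N\to a$. A Laplace transform in $a$ identifies the limit law:

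$$\int_0^\infty e^{-\nu a}\,a\,q_y(a)\,\mathbb Ee^{-\omega\tau_a}\,da=\frac y\omega\,s(\omega,\nu)\,e^{-y\nu^{1/\alpha}}.\tag{23}$$

Rescaling Eq. (11) gives $s(\omega,\nu)=\nu\,s(\omega\nu^{-2+1/\alpha},1)$. Appendix C derives a recursion for the coefficients of the asymptotic series $s(\omega,1)\sim\sum_{j\ge0}(-1)^jc_j\omega^{j+1}$. The first three are

$$c_0=\frac1\alpha,\qquad c_1=\frac{\alpha-1}{\alpha^3},\qquad c_2=\frac{2(\alpha-1)(3\alpha-2)}{\alpha^5}.\tag{24}$$

As a function of $\omega$, the left side of Eq. (23) is the Laplace transform of a positive measure. Its asymptotic coefficients are therefore moments:

$$\int_0^\infty e^{-\nu a}\,a\,q_y(a)\,\mathbb E\tau_a^j\,da=j!\,y\,c_j\,\nu^{-\mu_j}e^{-y\nu^{1/\alpha}},\qquad \mu_j=(j+1)\Big(2-\frac1\alpha\Big)-1.$$

The inverse Laplace transform of $\nu^{-\mu}e^{-y\nu^{1/\alpha}}$ at $a=1$ is the Wright function [13]

$$\Phi(\mu;y)=\sum_{i\ge0}\frac{(-y)^i}{i!\,\Gamma(\mu-i/\alpha)}.$$

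Dividing by the case $j=0$ proves the next theorem for $y>0$. Appendix C extends it to $y=0$.

**Theorem 3.** *In a random tree, condition the target to have degree $k$, with $k/b_N\to y\in[0,\infty)$. Then for every integer $j\ge1$,*

$$\mathbb E\langle t^j\rangle\simeq j!\,\alpha c_j\,\frac{\Phi(\mu_j;y)}{\Phi(\mu_0;y)}\,t_N^{\,j}.\tag{25}$$

For $\gamma>3$, every degree $k=O(k_*)$ has $y=0$, so that

$$\mathbb E\langle t\rangle\simeq\sqrt{\frac\pi2}\,\frac{N^{3/2}}\sigma,\qquad \mathbb E\langle t^2\rangle\simeq\frac{64}{15}\,\frac{N^3}{\sigma^2}.\tag{26}$$

At $\sigma=1$ the first expression coincides with Moon's mean first-passage time for a typical target in a uniform labeled tree [14].

## V. Summary and discussion

Equations (14), (21) and (25) give the RTO probability, the GFPT distribution and the GFPT moments of a hub in a random scale-free network, each with its amplitude. Equations (19) and (22) connect the hub regime to the ordinary one. In these networks the relation valid for all $\gamma$ is $d_s^{\rm(hub)}=2-d_s$, which agrees with Eq. (1) exactly when $\gamma\le3$.

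Reference [2] attributes Eq. (1) to the conservation of the degree distribution under renormalization. On the flowers this conservation is built in. Here the degree distribution enters only through $\Psi(\epsilon u)/\Psi(\epsilon)\to u^\alpha$, and the limit retains the exponent $\gamma$ only for $\gamma\le3$. For $\gamma>3$ the power law is irrelevant, yet a distinct hub dimension survives. It arises from the law of large numbers over the branches of the hub, so conservation of a power law is not needed to produce it.

The crossover and the moments have been proved for trees only. The constant $s$ is characterized by Eq. (11), but we have no closed form for it. Networks away from the percolation threshold are not covered.

## Appendix A: Derivation of Eqs. (11) and (15)

For $\theta\ge0$, $0\le W<1$ and $S=W/(1-W)$,

$$\big|e^{-\theta W}-e^{-\theta S}-\theta W^2e^{-\theta W}\big|\le CW^2e^{-\theta W/2}.\tag{A1}$$

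To see this, put $v=\theta W$ and use $S-W=W^2/(1-W)$. For $W\le1/2$ the left side is at most $2W^2(v+v^2)e^{-v}$. For $W>1/2$ it is at most $4W^2(1+v)e^{-v}$.

**Finite branch.** Set $\theta=x/\eta$ and

$$u=1-\mathbb Ee^{-\theta Z-\nu\epsilon\eta n},\qquad \psi_\lambda(x)=\epsilon^{-1}\big[1-\mathbb Ee^{-\theta W-\nu\epsilon\eta n}\big].$$

All estimates below are uniform for bounded $x$. Since $2\theta\lambda=(\omega x+o(1))\epsilon\eta$, we have $u/\epsilon=\psi_\lambda+o(1)$. By Eq. (8),

$$\Delta\equiv\mathbb E\big[(e^{-\theta W}-e^{-\theta S})e^{-\nu\epsilon\eta n}\big]=e^{\theta\lambda}(1-u)-e^{-\theta\lambda-\nu\epsilon\eta}\,[1-u+\Psi(u)].$$

Because $\Delta\ge0$ and $\epsilon\eta=\Psi(\epsilon)$, this gives $\Psi(u)\le(\omega x+\nu+o(1))\Psi(\epsilon)$. Regular variation then yields

$$\psi_\lambda\le(\omega x+\nu)^{1/\alpha}+o(1),\qquad \frac\Delta{\epsilon\eta}=\omega x+\nu-\psi_\lambda^\alpha+o(1).$$

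On the other hand, Eqs. (A1) and (9) give $\Delta=-\epsilon\eta\,x\psi_\lambda''+O(\lambda)$, and $\lambda/(\epsilon\eta)=O(\eta)\to0$. Hence

$$x\psi_\lambda''=\psi_\lambda^\alpha-\omega x-\nu+o(1).$$

Equation (9) also gives $-\omega-o(1)\le\psi_\lambda''\le0$. The family $\psi_\lambda$ is therefore precompact in $C^1$ on every interval $[0,K]$, and each limit solves Eq. (11).

The difference $D$ of two solutions satisfies $xD''=g(x)D$ with $g\ge0$. So $|D|$ is convex, vanishes at zero and is $o(x)$, which forces $D=0$. This proves Eq. (10) and the convergence of the slope. Equation (12) follows from $\mathbb EZ=\lambda+\epsilon\eta\,\psi_\lambda'(0)$ at $\nu=0$.

Now take $\omega=1$ and $\nu=0$. The bounds $\psi''\ge-1$ and $\psi(1)\le1$ give $s\le3/2$. Also $s=\int_0^\infty(1-\psi^\alpha/x)\,dx$, with a nonnegative integrand. Using $\psi\le sx$, we get $s\ge(1-1/\alpha)s^{-\alpha/(\alpha-1)}$, which is the stated lower bound.

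**Infinite branch.** Keep $\omega=1$ and $\nu=0$. Now $Z^*=\lambda+W^*$ and $W^*=S^*/(1+S^*)$, where $S^*$ is the sum of $\lambda$, a copy of $Z^*$, and the independent total admittance $B$ of the side branches. Size biasing gives

$$1-\mathbb Ee^{-\theta B}=\Psi'(u)=\eta\,[w(x)+o(1)],\qquad w\equiv\alpha\psi^{\alpha-1}.$$

With $\chi_\lambda(x)=\mathbb Ee^{-\theta W^*}$, we obtain

$$\Delta^*\equiv\mathbb E\big[e^{-\theta W^*}-e^{-\theta S^*}\big]=\chi_\lambda\big[1-e^{-2\theta\lambda}(1-\Psi'(u))\big].$$

By Eq. (A1), $\Delta^*=\eta x\chi_\lambda''+O(\eta^2/x^2)$. Thus $x\chi_\lambda''=w\chi_\lambda+o(1)$ on compact subsets of $(0,\infty)$.

Near zero we use $e^{-\theta W}-e^{-\theta S}\ge\theta W^2e^{-2\theta W}$ and $u\le\theta\,\mathbb EZ\le C\epsilon x$. With Potter's bound for regularly varying functions [11], they give for $x\le1$

$$\eta x\,\chi_\lambda''(2x)\le\Delta^*\le2\theta\lambda+\Psi'(C\epsilon x)\le C\eta\,x^{(\alpha-1)/2}.$$

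So $\chi_\lambda''$ has an integrable majorant at zero, and $\chi_\lambda$ is precompact in $C^1[0,K]$. The convexity argument above gives uniqueness for Eq. (15). Hence $\chi_\lambda\to\chi$ and $\mathbb EZ^*\simeq s^*\eta$. Here $s^*>0$ because $\chi$ is convex, nonincreasing and not constant.

It remains to control $\eta/Z^*$. Let $B_j$ be the side admittance at the $j$th spine node; these variables are independent. Iterating $1/W^*=1+1/S^*$ gives $1/Z^*\le j+1/B_j$ for every $j$. Moreover,

$$\mathbb P(B>\delta\eta)\ge\mathbb E\big[(1-e^{-B/\eta})^2\big]-\delta\,\mathbb E\big[1-e^{-B/\eta}\big]=\eta\,[2w(1)-w(2)-\delta w(1)+o(1)].$$

Since $\psi$ is concave with $\psi(0)=0$ and $\psi''(0+)=-1$, we have $\psi(2)<2\psi(1)$, and hence $w(2)<2w(1)$. For a small fixed $\delta$, the probability above therefore exceeds $\delta\eta$.

The first index $j$ with $B_j>\delta\eta$ is thus geometric with parameter at least $\delta\eta$. For this index $\eta/Z^*\le\eta j+1/\delta$, so $\eta/Z^*$ has a uniformly bounded second moment.

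## Appendix B: The neighborhood of the hub

The $H$-neighborhood consists of the nodes within distance $H$ of the hub, their degrees, and the links having an end at distance less than $H$. When it is a tree, let $M$ be its number of nodes other than the hub, and $X$ the number of further half-links at distance $H$.

Since $k\epsilon_t\to\infty$, we can choose $H=2h$ such that

$$H\eta_t\to\infty,\qquad Hk\Psi(1/k)\to0.\tag{B1}$$

**1. The neighborhood determines $Y$.** Suppose that it is a tree. Define $Y^-$ by keeping only its links in Eq. (3), and $Y^+$ by also imposing $\phi=0$ at distance $H$. Then $Y^-\le Y\le Y^+$, whatever lies outside.

The map $S\mapsto S/(1+S)$ is increasing and subadditive. Induction in Eq. (8) therefore bounds $Y^+-Y^-$ by the ordinary conductance between the hub and depth $H$.

To bound this conductance, use the potential $\max(1-j/h,0)$ at nodes of depth $j$ that have descendants at depth $H$, and extend it as a constant along dead ends. Let $\pi_h$ be the probability that a Galton–Watson tree survives $h$ generations. For independent branches, the mean number of links with a nonzero potential drop is at most $kh\pi_h$. Hence

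$$\mathbb E(Y^+-Y^-)\le k\pi_h/h.$$

Slack's theorem [15] states that $\Psi(\pi_h)/\pi_h\simeq1/[(\alpha-1)h]$. By Eq. (B1), eventually $\pi_h\le\epsilon_t$, and the last bound is $o(k\epsilon_t\eta_t)$. Thus both $Y^-$ and $Y^+$ obey Eq. (13) for independent branches.

Finally, $k/(zY^+)$ generates the returns made before reaching depth $H$, all of which occur at even times. So $Y^+/Y\to1$ makes the odd part of $r(z)$ negligible.

**2. Its law is asymptotically that of independent branches.** For independent branches, $\mathbb EM=kH$. Also $\mathbb E(1-v)^X=(1-v_H)^k$, where $v_0=v$ and $v_{j+1}=v_j-\Psi(v_j)$. For $v$ of order $1/k$, Eq. (B1) gives $0\le v-v_H\le H\Psi(v)=o(1/k)$. Hence, in probability,

$$X/k\to1,\qquad M\Psi(1/k)\to0.\tag{B2}$$

Let $\Lambda$ be the probability of a given ordered tree neighborhood in the network, divided by its probability for independent branches. To prove convergence in total variation, it suffices to show that $\Lambda\ge1-o(1)$ whenever Eq. (B2) holds.

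*Trees.* Let $\Sigma_n$ be a sum of $n$ independent copies of $\xi-1$. We use two standard facts [11,16]:

$$\mathbb P(T_k=n)=\frac kn\,\mathbb P(\Sigma_n=-k),\qquad \sup_j\big|b_n\mathbb P(\Sigma_n=j)-\rho(j/b_n)\big|\to0.\tag{B3}$$

Here $\rho$ is a stable density, which is bounded, continuous and everywhere positive. The first fact gives

$$\Lambda=\frac Xk\cdot\frac{N-1}{N-1-M}\cdot\frac{\mathbb P(\Sigma_{N-1-M}=-X)}{\mathbb P(\Sigma_{N-1}=-k)}.\tag{B4}$$

Since $k=O(k_*)=O(b_N)$, Eq. (B2) implies $M=o(N)$, and so $\Lambda\to1$.

For fixed $k$ and $H$, Eq. (B4) gives $\Lambda\to X/k$ instead. This size-biases one uniformly chosen branch, as used in Sec. III C.

*Graphs.* We use a change of measure similar to that of Ref. [17]. Put $N'=N-1-M$, and let $\Xi$ be the sum of $N'$ independent degrees. Pairing half-links one at a time gives

$$\Lambda\ge\mathbb E\prod_{i=1}^M\frac{\bar d\,(N'+i)}{\Xi+X+2i}.$$

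Set $a_i=\bar dN'+X+2i$ and $v=\sum_i1/a_i$. The inequality $1+x\le e^x$ yields

$$\Lambda\ge\Big[\prod_{i=1}^M\frac{\bar d\,(N'+i)}{a_i}\Big]\Big[\mathbb Ee^{-v(d-\bar d)}\Big]^{N'}.$$

Criticality gives $\operatorname{Var}d=2\bar d-\bar d^2$, and the tail of $p$ gives $\mathbb E\min(v^2d^2,v^3d^3)=O(v\Psi(v))$. Therefore

$$\ln\mathbb Ee^{-v(d-\bar d)}=\tfrac12(2\bar d-\bar d^2)v^2+O(v\Psi(v)),\qquad v=\frac M{\bar dN'}\Big[1+O\Big(\frac{M+X}N\Big)\Big].$$

The logarithms of the two factors have leading terms $(1-2/\bar d)M^2/(2N')$ and $(2/\bar d-1)M^2/(2N')$, which cancel. What remains is

$$\ln\Lambda\ge-C\Big[\frac{M(X+1)}N+\frac{M^3}{N^2}+M\Psi\Big(\frac MN\Big)\Big].$$

The assumption $k=O(N^{1/\gamma})$ implies $k/\Psi(1/k)=O(N)$. By Eq. (B2), $Mk/N\to0$, and then $M\Psi(M/N)\le M\Psi(1/k)\to0$. The middle term is bounded by a constant times the last, since $v^2=O(\Psi(v))$. Thus $\Lambda\ge1-o(1)$.

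Since $Y^\pm$ depend only on the neighborhood, parts 1 and 2 prove Eq. (13) in both ensembles.

**3. The largest hub.** For independent degrees, the largest one lies in $[k_*/K,Kk_*]$ with probability tending to one as $N\to\infty$ and then $K\to\infty$. For fixed $K$, the mean number of degrees in this interval is bounded.

Both facts also hold for trees. Indeed, by Eq. (B3), the joint law of any $\lceil N/2\rceil$ degrees is at most a constant times the product law.

Equations (14) and (21) have been proved along every sequence of degrees in this interval. For a fixed tolerance, their failure probability therefore tends to zero uniformly on it. A union bound completes the proof.

## Appendix C: Expansion of $s(\omega,1)$ and convergence of the moments

**Expansion.** The test function $\phi=1$ gives $W\le Z\le2\lambda n$. Using $v^je^{-v}\le j!\,(1-e^{-v})$ with $v=\epsilon\eta n$, we find at $\nu=1$

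$$|\psi_\lambda^{(j)}(x)|\le j!\,(\omega+o(1))^j\,\psi_\lambda(0).$$

Thus $\psi(x;\omega,1)$ is smooth up to $x=0$, and its Taylor coefficients satisfy $|e_j|\le\omega^j$. Equation (11) gives

$$j(j+1)\,e_{j+1}=[x^j]\Big(1+\sum_{i\ge1}e_ix^i\Big)^\alpha-\omega\,\delta_{j1},\tag{C1}$$

where $[x^j]$ extracts the coefficient of $x^j$. That coefficient equals $\alpha e_j$ plus a polynomial in $e_1,\dots,e_{j-1}$ of total weight $j$.

Since $e_{j+1}=O(\omega^{j+1})$, solving successively for $e_1,e_2,\dots$ determines each to leading order. Every repetition gains one power of $\omega$, so $e_1=s(\omega,1)$ has an expansion to all orders. With $v=\omega/\alpha$,

$$\begin{aligned}
e_3&=\tfrac16(\alpha-1)(2\alpha-1)v^3+O(v^4),\\
e_2&=-\tfrac12(\alpha-1)v^2+\alpha^{-1}(\alpha-1)(3\alpha-2)v^3+O(v^4),\\
e_1&=v+2e_2/\alpha.
\end{aligned}$$

This gives Eq. (24).

**Moment bounds.** Let $\mathcal H$ be the greatest distance from the target. By the commute-time identity, every mean hitting time is at most $2L\mathcal H$. The Markov property then gives $\langle t^j\rangle\le j!\,(2L\mathcal H+1)^j$.

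By Theorem 2 of Ref. [16], the height of a branch conditioned to have $n$ nodes exceeds $vn/b_n$ with probability at most $C_1e^{-C_2v}$, uniformly in $n$ and $v$. Given the branch sizes $n_i$, and for $j(1-1/\alpha)>1$,

$$\mathbb E\mathcal H^j\le C\sum_i(n_i/b_{n_i})^j\le C(N/b_N)^j.$$

The last step uses $\sum n_i=O(N)$ and the fact that $(n/b_n)^j/n$ is regularly varying with positive index. Hence $\mathbb E\langle t^j\rangle\le C_jt_N^j$ for every $j$, uniformly in $k$.

**The case $y=0$.** Let $k=o(b_N)$ and $H=\lfloor\delta N/b_N\rfloor$. Let $\hat{\mathbb P}$ be the law of the $H$-neighborhood that has density $X/k$ with respect to independent branches. For $a>0$ and $v=1/(ab_N)$, the formulas of Appendix B give

$$\begin{aligned}
&\hat{\mathbb P}(X\le ab_N)\le ab_N\pi_H\le C_\delta\,a,\\
&\hat{\mathbb E}(1-v)^{X-1}=(1-v_H)^{k-1}\prod_{j<H}[1-\Psi'(v_j)]\ge1-kv-H\Psi'(v)\to1-\alpha\delta a^{1-\alpha},\\
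&\hat{\mathbb P}(M>aN,\ X\le b_N)\le\delta/a.
\end{aligned}$$

Let $N\to\infty$ and then $\delta\to0$. By the last two lines, $M/N$ and $X/b_N$ tend to zero in probability under $\hat{\mathbb P}$. Equation (B4) then shows that the true law approaches $\hat{\mathbb P}$ in total variation. By the first line, $X/b_N$ is bounded away from zero in probability under $\hat{\mathbb P}$ at fixed $\delta$.

Merge the neighborhood into one node. The result is a random tree with $N-M$ nodes and a target of degree $X$, to which Eq. (25) applies with a small positive $y$.

The walker starts outside the merged set with probability $1-O((M+X)/N)$. After entering that set, it needs a mean time of at most $2LH\le\delta t_N$ to reach the original target. By the moment bounds, the moments of $t/t_N$ in the two problems differ by an amount that vanishes with $\delta$. The coefficient in Eq. (25) is continuous at $y=0$, which completes the proof of Theorem 3.
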